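\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\d}{{\rm d}}
\newcommand{\calP}{\mathcal P}
\newcommand{\calN}{\mathcal N}
\newcommand{\calV}{\mathcal V}
\newcommand{\calW}{\mathcal W}
\newcommand{\wt}{\widetilde}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\aswto}{\stackrel{a.s.w.}{\to}}

\title[Second-order fluctuations in random partitions]{A short proof of the second-order limit theorems for a phase transition in random partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

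\begin{abstract}
Garza and Wang recently determined the fluctuations of the number of components of size $j_n\to\infty$ in the Chinese restaurant process with parameters $\alpha\in(0,1)$ and $\theta>-\alpha$. Given the asymptotic frequencies, the limit is an Ornstein--Uhlenbeck process in the subcritical regime and an $M/M/\infty$ queue in the critical regime $j_n\sim rn^{\alpha/(1+\alpha)}$.

We give one short proof of both theorems. Before conditioning, the Poissonized count is exactly an infinite-server queue, and a single concentration estimate shows that conditioning has no effect in the limit. The proof also needs weaker assumptions. It covers the whole subcritical regime $j_n\ll n^{\alpha/(1+\alpha)}$, which had been left open, and it gives quenched convergence for $j_n\gg(\log\log n)^2$ instead of $j_n\gg(\log n)^2$.
\end{abstract}
\maketitle

\section{Introduction and main results}

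The Chinese restaurant process is a consistent sequence $(\Pi_n)_{n\in\N}$ of exchangeable random partitions of the sets $\{1,\dots,n\}$, and one of the basic models of combinatorial probability \cite{Pit06}. We take its parameters to be $\alpha\in(0,1)$ and $\theta>-\alpha$, and write $C_j(n)$ for the number of components of $\Pi_n$ with $j$ elements. Set
\[
p_j:=\frac{\alpha}{\Gamma(1-\alpha)}\frac{\Gamma(j-\alpha)}{j!},\qquad\text{so that}\qquad p_j\sim\frac{\alpha}{\Gamma(1-\alpha)}j^{-1-\alpha}\quad\text{as } j\to\infty.
\]
For fixed $j$ one has $C_j(n)/n^\alpha\to p_jS_\alpha$ almost surely, where $S_\alpha:=\lim_n|\Pi_n|/n^\alpha$ is the $\alpha$-diversity. Fluctuations around this limit are studied in \cite{BF24,GW26}; see also \cite{Wan26}.

When $j=j_n\to\infty$, Banderier, Kuba and Wallner \cite{BKW24} found three regimes.
\begin{enumerate}[(i)]
\item (Subcritical) For $j_n=o(n^{\alpha/(1+\alpha)})$, the ratio $C_{j_n}(n)/(n^\alpha p_{j_n})$ tends to $S_\alpha$ in law.
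\item (Critical) For $j_n\sim rn^{\alpha/(1+\alpha)}$ with $r>0$, the limit law of $C_{j_n}(n)$ is mixed Poisson with parameter $c_\alpha(r)S_\alpha$, where $c_\alpha(r):=\alpha r^{-1-\alpha}/\Gamma(1-\alpha)$.
\item (Supercritical) For $j_n/n^{\alpha/(1+\alpha)}\to\infty$, the count is zero with probability tending to one.
\end{enumerate}
Garza and Wang \cite{GW26} then proved functional limit theorems in the first two regimes, conditionally on the asymptotic frequencies of the components. Our purpose is to give a much shorter proof of these two theorems.

Let $(P_i)_{i\in\N}$ be the asymptotic frequencies in order of appearance, and $(P_i^\downarrow)_{i\in\N}$ their decreasing rearrangement. Below, $\calP$ may be either $\sigma((P_i)_{i\in\N})$, as in \cite{GW26}, or the smaller $\sigma$-algebra $\sigma((P^\downarrow_i)_{i\in\N})$. In both cases $S_\alpha$ is $\calP$-measurable. Quenched convergence is understood as almost sure weak convergence \cite{GK16}: $X_n\aswto X$ with respect to $\calP$ means that $\E(f(X_n)\mid\calP)\to\E(f(X)\mid\calP)$ almost surely for each bounded continuous $f$. The space $D(\R)$ carries the local $J_1$ topology, $C_j(0):=0$, and
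\[
s_n(t):=n\Big(1+\frac t{j_n}\Big)_+,\qquad t\in\R.
\]
We write $\zeta$ for the stationary Ornstein--Uhlenbeck process, that is, the continuous centered Gaussian process with covariance $e^{-|t-t'|}$. For $c\in(0,\infty)$, we write $Q_c$ for the stationary $M/M/\infty$ queue (immigration--death process) with arrival rate $c$ and unit service rate.

\begin{theorem}[Subcritical regime]\label{thm:sub}
Suppose that $j_n\to\infty$ and $j_n=o(n^{\alpha/(1+\alpha)})$. If $j_n/(\log\log n)^2\to\infty$, then
\begin{equation}\label{eq:sub}
\frac{j_n^{(1+\alpha)/2}}{n^{\alpha/2}}\Big(C_{j_n}(\floor{s_n(t)})-s_n(t)^\alpha p_{j_n}S_\alpha\Big)_{t\in\R}\aswto\Big(\frac{\alpha S_\alpha}{\Gamma(1-\alpha)}\Big)^{1/2}\zeta
\end{equation}
in $D(\R)$ with respect to $\calP$, with $\zeta$ independent of $\calP$. Without the assumption $j_n/(\log\log n)^2\to\infty$, the convergence \eqref{eq:sub} holds in distribution.
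\end{theorem}

\begin{theorem}[Critical regime]\label{thm:crit}
Suppose that $j_n\sim rn^{\alpha/(1+\alpha)}$ with $r>0$. Then
\[
\big(C_{j_n}(\floor{s_n(t)})\big)_{t\in\R}\aswto\mathcal C_{\alpha,r}
\]
in $D(\R)$ with respect to $\calP$, where, given $\calP$, the process $\mathcal C_{\alpha,r}$ has the law of $Q_c$ with $c=c_\alpha(r)S_\alpha$.
\end{theorem}

These statements contain Theorems 1.1 and 1.2 of \cite{GW26}. There, the subcritical theorem requires $j_n=o((n^\alpha/\log\log n)^{1/(1+\alpha)})$, and whether the iterated logarithm can be dropped is left open. Its quenched part also requires $j_n/(\log n)^2\to\infty$. The paper \cite{GW26} contains further results that we do not treat, namely limit theorems for fixed $j$, for urn models with deterministic frequencies, and for a point process that records the ranks of the components.

The proofs in \cite{GW26} begin by fixing the frequencies. The subcritical regime then calls for mean and covariance asymptotics, a martingale decomposition for tightness, and a separate analysis of the conditional mean. The critical regime has its own proof, based on a local expansion of the ranked frequencies, point-process convergence and a truncation. We condition last, and none of these steps is needed. The argument has three parts.
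\begin{enumerate}[(1)]
\item In a Poissonized model whose rates are the jumps of a stable subordinator, the time intervals during which the components have size $j$ form a Poisson process with an explicit intensity. Both limits can be read from this intensity.
\item Let $\lambda$ be the mean count. A single component moves the normalized path by at most $\lambda^{-1/2}$, and it typically does so with conditional probability $O(j^{-1/2})$. As a result, conditional expectations of Lipschitz functionals are close to their means outside an event of probability $O(e^{-c_0\sqrt j})$. This is the only estimate in the proof.
\item The discrete model is obtained from the Poissonized one by a homeomorphism of time that is close to the identity, and the $J_1$ topology ignores such changes.
\end{enumerate}

The tools are classical. Poissonization of urn models goes back to Karlin \cite{Kar67} (see \cite{GHP07}) and is also used in \cite{GW26}. For Poisson sampling from a stable subordinator see \cite{Pit97,PY97,Pit06}. The Ornstein--Uhlenbeck limit of many-server queues is due to Iglehart \cite{Igl65}. Passing from annealed to quenched convergence by concentration of Lipschitz functionals is an idea of Bolthausen and Sznitman \cite{BS02} for random walks in random environment. The concentration inequality we use is of the type found by Wu \cite{Wu00} and by Houdr\'e and Privault \cite{HP02}, and we include its short proof. Apart from Lemma \ref{lem:known}, we rely only on textbook facts about Poisson processes \cite{Kin93} and weak convergence \cite{Bil99,Dud02}.

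\subsection*{Organization of the paper}
Section \ref{sec:prelim} sets up the model. Section \ref{sec:proof} treats the two regimes together. The concentration inequality is proved in Appendix \ref{sec:app}.

\section{Preliminary results}\label{sec:prelim}

\subsection{Chinese restaurant process}
The process starts from $\Pi_1=\{\{1\}\}$. If $\Pi_n$ has $k$ components, then $n+1$ joins a given component of size $m$ with probability $(m-\alpha)/(n+\theta)$, and it starts a new component with probability $(k\alpha+\theta)/(n+\theta)$. We use two standard facts; see \cite[Sections 3.3 and 4.2]{Pit06} and \cite{PY97}.

\begin{lemma}\label{lem:known}
\begin{enumerate}[(i)]
\item Let $x_1>x_2>\cdots$ be the points of a Poisson process on $(0,\infty)$ with intensity
\[
\rho(\d x):=\frac{\alpha}{\Gamma(1-\alpha)}x^{-1-\alpha}\,\d x,
\]
and let $\Sigma:=\sum_\ell x_\ell\in(0,\infty)$. Given these points, throw balls $1,2,\dots$ independently into urns, choosing urn $\ell$ with probability $x_\ell/\Sigma$. Grouping the balls by urn gives the Chinese restaurant process with parameters $(\alpha,0)$, and $S_\alpha=\Sigma^{-\alpha}$ almost surely.
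\item The law of $(\Pi_n)_{n\in\N}$ with parameters $(\alpha,\theta)$ has a density proportional to $S_\alpha^{\theta/\alpha}$ with respect to its law with parameters $(\alpha,0)$.
\end{enumerate}
\end{lemma}

The density in (ii) is positive and $\calP$-measurable. Hence neither the null sets nor the conditional expectations given $\calP$ depend on $\theta$, and it is enough to prove quenched statements for $\theta=0$.

\subsection{Karlin model}\label{sec:karlin}
We run the urn scheme of Lemma \ref{lem:known}(i) in continuous time, without normalizing the rates. Given $(x_\ell)_{\ell\in\N}$, let the urns receive balls according to independent Poisson processes $\calN_\ell$ with rates $x_\ell$. Let $\tau_k^{(\ell)}$ be the $k$-th arrival time of $\calN_\ell$, and set
\[
\wt C_j(u):=\#\{\ell:\calN_\ell(u)=j\}=\#\{\ell:\tau_j^{(\ell)}\le u<\tau_{j+1}^{(\ell)}\}.
\]
Given the rates, the balls arrive at total rate $\Sigma$ and choose their urns as in Lemma \ref{lem:known}(i). Let $h(m)$ be the arrival time of the $m$-th ball overall, let $h(0):=0$, and interpolate linearly. Then $h$ is an increasing homeomorphism of $[0,\infty)$, and
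\begin{equation}\label{eq:coupling}
C_j(\floor s)=\wt C_j(h(s)),\qquad s\ge0.
\end{equation}

We shall condition on the rate of each urn and on the time of its first ball, that is, on
\[
\eta:=\sum_\ell\delta_{(x_\ell,\tau_1^{(\ell)})}.
\]
By the marking theorem, $\eta$ is a Poisson process on $(0,\infty)^2$ with intensity $\mu(\d x,\d y):=\rho(\d x)\,xe^{-xy}\,\d y$. Given $\eta$, the urns are independent, and the urn attached to a point $(x,y)$ receives one ball at time $y$ and further balls at rate $x$ afterwards. The frequencies $P_i$ are the numbers $x_\ell/\Sigma$ listed in increasing order of $\tau_1^{(\ell)}$. So $\calP\subset\sigma(\eta)$ up to null sets, for either choice of $\calP$.

\section{The subcritical and critical regimes}\label{sec:proof}

We work with the model of Section \ref{sec:karlin}. To treat the two regimes together, put
\[
Z^{(c)}:=\frac{Q_c-c}{\sqrt c}\quad\text{for } c\in(0,\infty),\qquad Z^{(\infty)}:=\zeta.
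\]
Theorems \ref{thm:sub} and \ref{thm:crit} are deduced from the following result in Section \ref{sec:end}.

\begin{theorem}\label{thm:main}
Suppose that $j_n\to\infty$ and $n^\alpha p_{j_n}\to\Lambda\in(0,\infty]$. Suppose also that either
\begin{enumerate}[(a)]
\item $j_n/(\log\log n)^2\to\infty$, or
\item $n$ is restricted to a subsequence along which $j_n$ is strictly increasing.
\end{enumerate}
Then, for almost every $\eta$, the conditional law given $\eta$ of the process
\[
R_n(t):=\frac{C_{j_n}(\floor{s_n(t)})-s_n(t)^\alpha p_{j_n}S_\alpha}{(n^\alpha p_{j_n}S_\alpha)^{1/2}},\qquad t\in\R,
\]
converges weakly in $D(\R)$ to the law of $Z^{(c)}$ with $c=\Lambda S_\alpha$.
\end{theorem}

\subsection{Convergence of the Poissonized model}
For $j\ge2$ and $w>0$, we look at $\wt C_j$ around time $w$ on a logarithmic scale. Set
\[
\lambda\equiv\lambda_{j,w}:=p_jw^\alpha,\qquad X_{j,w}(t):=\wt C_j(we^{t/j}),\qquad Z_{j,w}(t):=\frac{X_{j,w}(t)-\lambda e^{\alpha t/j}}{\sqrt\lambda}.
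\]
There is no conditioning in this subsection.

By the marking theorem, the pairs $(\tau_j^{(\ell)},\tau_{j+1}^{(\ell)})$ form a Poisson process on $\{0<u<v\}$. The density of its intensity is
\[
\int_0^\infty\frac{x^{j+1}u^{j-1}}{(j-1)!}e^{-xv}\rho(\d x)=j(j-\alpha)p_j\,u^{j-1}v^{\alpha-j-1}.
\]
Substitute $u=we^{a/j}$ and $v=we^{b/j}$. We find that $X_{j,w}(t)$ is the number of intervals containing $t$ in a Poisson process of intervals $[a,b)$ with intensity
\begin{equation}\label{eq:nu}
\nu(\d a,\d b)=\lambda\Big(1-\frac\alpha j\Big)e^{\alpha b/j}\,e^{-(b-a)}\,\d a\,\d b,\qquad a<b.
\end{equation}
The queue $Q_c$ has the same description with intensity $ce^{-(b-a)}\,\d a\,\d b$, where $a$ and $b$ are the arrival and departure times of a customer.

Integrating \eqref{eq:nu} gives
\begin{equation}\label{eq:two}
\nu(a\le t,\ b>t')=\lambda e^{\alpha t'/j}e^{-(t'-t)},\qquad t\le t'.
\end{equation}
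It also shows that left endpoints occur at rate $\lambda e^{\alpha a/j}$, and right endpoints at rate $\lambda(1-\alpha/j)e^{\alpha b/j}$. In particular $Z_{j,w}$ is centered. An interval meets $[-T,T]$ exactly when it contains $-T$ or starts in $(-T,T]$, so
\begin{equation}\label{eq:mass}
\nu\big([a,b)\cap[-T,T]\ne\emptyset\big)\le(1+2T)e^T\lambda.
\end{equation}

\begin{proposition}\label{prop:annealed}
Let $j\to\infty$ and let $w$ vary deterministically so that $\lambda_{j,w}\to c\in(0,\infty]$. Then $Z_{j,w}$ converges in distribution to $Z^{(c)}$ in $D[-T,T]$, for every $T>0$.
\end{proposition}

\begin{proof}
Suppose that $c<\infty$. By dominated convergence, the density in \eqref{eq:nu} converges to $ce^{-(b-a)}$ in $L^1$ on the set of intervals meeting $[-T,T]$. The two Poisson processes can therefore be coupled to agree on this set with probability tending to one. On that event $X_{j,w}=Q_c$ on $[-T,T]$, and the claim follows.

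Suppose that $c=\infty$. By \eqref{eq:two}, the covariance of $Z_{j,w}$ converges to that of $\zeta$. A linear combination of values of $Z_{j,w}$ on $[-T,T]$ is $\lambda^{-1/2}$ times the compensated Poisson integral of a fixed bounded function, whose support has measure $O(\lambda)$ by \eqref{eq:mass}. Its cumulants of order $k\ge3$ are thus $O(\lambda^{1-k/2})$, and the finite-dimensional distributions converge.

For tightness, let $A(t)$ and $B(t)$ count the left and the right endpoints in $(-T,t]$. Then
\[
Z_{j,w}(t)=Z_{j,w}(-T)+\frac{A(t)-\E A(t)}{\sqrt\lambda}-\frac{B(t)-\E B(t)}{\sqrt\lambda}.
\]
Each of $A$ and $B$ is a Poisson process with rate $\lambda(1+o(1))$, uniformly on $[-T,T]$. So each of the last two terms converges to a Brownian motion. As these limits are continuous, the sum is tight.
\end{proof}

\subsection{Key estimate}
Fix $T>0$ and a function $f:D[-T,T]\to[-1,1]$ that is $1$-Lipschitz for the Skorokhod metric, and hence for the uniform norm. Set
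\[
F_{j,w}(\eta):=\E\big(f(Z_{j,w})\mid\eta\big).
\]

\begin{lemma}\label{lem:key}
For all $\epsilon,\kappa>0$ there are $c_0>0$ and $j_0$ such that, whenever $j\ge j_0$ and $\lambda_{j,w}\ge\kappa$,
\[
\P\big(|F_{j,w}(\eta)-\E F_{j,w}(\eta)|>\epsilon\big)\le2e^{-c_0\sqrt j}.
\]
\end{lemma}

\begin{proof}
Constants $C$ depend only on $T$ and $\kappa$. Let $u_\pm:=we^{\pm T/j}$, and take $j$ so large that $3w/4\le u_-\le u_+\le3w/2$. Call an urn \emph{active} if it holds exactly $j$ balls at some time in $[u_-,u_+]$. Let $q(x,y)$ be the probability that the urn attached to $(x,y)$ is active. We claim that
\begin{equation}\label{eq:q}
\int q\,\d\mu\le C\lambda,\qquad \sup_{y\le w/2}q(x,y)\le\frac C{\sqrt j},\qquad\int_{\{y>w/2\}}q\,\d\mu\le C\lambda\Big(\frac23\Big)^{j}.
\end{equation}
The first bound is \eqref{eq:mass}. For the second, write $\pi_k(z):=e^{-z}z^k/k!$, which is at most $k^{-1/2}$ by Stirling's formula. An active urn has $j$ balls at time $u_-$ or receives its $j$-th ball in $(u_-,u_+]$. So for $y\le w/2$,
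\[
q(x,y)=\pi_{j-1}\big(x(u_--y)\big)+\int_{u_-}^{u_+}\frac{j-1}{u-y}\,\pi_{j-1}\big(x(u-y)\big)\,\d u\le\frac C{\sqrt j},
\]
because $u-y\ge w/4$ and $u_+-u_-\le Cw/j$. The third integral is the expected number of active urns with $\tau_1>w/2$. Given $(x,\tau_j,\tau_{j+1})$, the first $j-1$ arrival times of an urn are the order statistics of independent uniform variables on $(0,\tau_j)$. An active urn has $\tau_j\le3w/2$, so they all exceed $w/2$ with conditional probability at most $(2/3)^{j-1}$. With \eqref{eq:mass}, this proves \eqref{eq:q}.

For any configuration $\chi$ with $\int q\,\d\chi<\infty$, we may define $F_{j,w}(\chi)$ by running independent urns from the points of $\chi$, since only finitely many of them are active. Adding the urns of another configuration $\chi'$ changes $Z_{j,w}$ on $[-T,T]$ by at most $\lambda^{-1/2}$ times the number of new active urns. Hence
\[
|F_{j,w}(\chi+\chi')-F_{j,w}(\chi)|\le\int g\,\d\chi',\qquad g:=\frac q{\sqrt\lambda}.
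\]
Apply Lemma \ref{lem:conc} to $\pm F_{j,w}$ with $\gamma=\delta\sqrt j$, where $\delta\in(0,1]$. Using $e^z-1-z\le z^2e^z$ for $z\ge0$, and then \eqref{eq:q} and $q\le1$, we get
\begin{align*}
\log\E e^{\pm\gamma(F_{j,w}-\E F_{j,w})}
&\le\frac{\delta^2j}\lambda\int q^2e^{q\sqrt{j/\kappa}}\,\d\mu\\
&\le C\delta^2j\Big(\frac1{\sqrt j}+\Big(\frac23\Big)^je^{\sqrt{j/\kappa}}\Big)\le C\delta^2\sqrt j.
\end{align*}
By Markov's inequality, the probability in the lemma is at most $2\exp(-(\delta\epsilon-C\delta^2)\sqrt j)$. It remains to choose $\delta$ small.
\end{proof}

\subsection{Quenched convergence of the Poissonized model}
The $n$-th ball arrives near time $n/\Sigma$, which depends on $\eta$. We handle this dependence by rounding to a grid and taking a union bound. Let $\calW_j:=\{e^{k/j^2}:k\in\mathbb Z\}$, and let $w_n$ be the largest element of $\calW_{j_n}$ not exceeding $n/\Sigma$. Then $w_n$ is a function of $\eta$ with countably many values, and
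\begin{equation}\label{eq:wn}
0\le\log\frac n{\Sigma w_n}<\frac1{j_n^2},\qquad\lambda_n:=\lambda_{j_n,w_n}\sim n^\alpha p_{j_n}S_\alpha.
\end{equation}

\begin{proposition}\label{prop:quenched}
Under the assumptions of Theorem \ref{thm:main}, for almost every $\eta$, the conditional law of $Z_{j_n,w_n}$ given $\eta$ converges weakly in $D(\R)$ to the law of $Z^{(c)}$ with $c=\Lambda S_\alpha$.
\end{proposition}

\begin{proof}
Fix $T$ and $f$ as above, and $K\in\N$. Let $\calV_j$ be the set of $w\in\calW_j$ such that $|\log(w/n)|\le K$ for some $n$ with $j_n=j$. In case (a), the largest such $n$ satisfies $\log\log n=o(\sqrt j)$, and $\#\calV_j\le j^2(\log n+2K)+1$. In case (b) there is at most one such $n$, and $\#\calV_j\le2Kj^2+1$. In both cases
\[
\#\calV_j\le e^{o(\sqrt j)}.
\]
Moreover, $\lambda_{j,w}\ge e^{-K}\inf_nn^\alpha p_{j_n}>0$ for $w\in\calV_j$. Lemma \ref{lem:key} and the Borel--Cantelli lemma now give
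\[
\lim_{j\to\infty}\max_{w\in\calV_j}|F_{j,w}(\eta)-m(j,w)|=0\quad\text{almost surely},\qquad\text{where } m(j,w):=\E f(Z_{j,w}).
\]
On the event $|\log\Sigma|\le K-1$ we have $w_n\in\calV_{j_n}$ for all $n$. Since $K$ is arbitrary, $F_{j_n,w_n}(\eta)-m(j_n,w_n)\to0$ almost surely. For fixed $\eta$, the sequence $(w_n)$ is deterministic and $\lambda_n\to c$. So Proposition \ref{prop:annealed} shows that $m(j_n,w_n)\to\E f(Z^{(c)})$, with $c$ held fixed in this expectation. Thus $F_{j_n,w_n}(\eta)$ has the same limit for almost every $\eta$.

On a separable metric space, weak convergence is determined by a countable family of bounded Lipschitz functions (see the proof of \cite[Theorem 11.4.1]{Dud02}). Therefore, for almost every $\eta$, the conditional laws converge in $D[-T,T]$ for every $T\in\N$. This implies convergence in $D(\R)$, because $Z^{(c)}$ has no fixed discontinuities.
\end{proof}

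\subsection{De-Poissonization}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\beta$ with $\alpha/(1+\alpha)<\beta<1/2$, and note that $\beta>\alpha/2$. Since $\Lambda>0$, we have $j_n=O(n^{\alpha/(1+\alpha)})=o(n^\beta)$. The sequence $(\Sigma h(m))_{m\ge0}$ is a random walk with standard exponential steps, so the law of the iterated logarithm gives
\begin{equation}\label{eq:h}
\frac{\Sigma h(s)}s=1+O(s^{-\beta})\quad\text{as } s\to\infty,\ \text{almost surely}.
\end{equation}
For almost every $\eta$, this also holds almost surely under the conditional law given $\eta$. We fix such an $\eta$ for which the conclusion of Proposition \ref{prop:quenched} holds, and argue under the conditional law.

For $t\ge-j_n/2$ define
\[
\phi_n(t):=j_n\log\frac{h(s_n(t))}{w_n}=j_n\log\Big(1+\frac t{j_n}\Big)+j_n\log\frac{\Sigma h(s_n(t))}{s_n(t)}+j_n\log\frac n{\Sigma w_n},
\]
and extend $\phi_n$ with slope one to an increasing homeomorphism of $\R$. By \eqref{eq:wn} and \eqref{eq:h}, $\phi_n(t)\to t$ locally uniformly, almost surely. By \eqref{eq:coupling}, for $t\ge-j_n/2$,
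\[
\Big(\frac{n^\alpha p_{j_n}S_\alpha}{\lambda_n}\Big)^{1/2}R_n(t)=Z_{j_n,w_n}(\phi_n(t))+\frac{p_{j_n}}{\sqrt{\lambda_n}}\Big(h(s_n(t))^\alpha-\Big(\frac{s_n(t)}\Sigma\Big)^\alpha\Big).
\]
The factor on the left tends to one. By \eqref{eq:h}, the last term is $O(\lambda_n^{1/2}n^{-\beta})=O(n^{\alpha/2-\beta})$ locally uniformly, so it tends to zero. By the definition of the local $J_1$ topology, a convergent sequence of paths keeps its limit when it is composed with increasing homeomorphisms that tend to the identity locally uniformly. Hence $R_n$ has the same weak limit as $Z_{j_n,w_n}$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:sub} and \ref{thm:crit}}\label{sec:end}
The limit law in Theorem \ref{thm:main} depends on $\eta$ only through $S_\alpha$, which is $\calP$-measurable. Since $\calP\subset\sigma(\eta)$, dominated convergence for conditional expectations turns convergence given $\eta$ into almost sure weak convergence with respect to $\calP$. As noted after Lemma \ref{lem:known}, the latter then holds for every $\theta>-\alpha$.

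\begin{proof}[Proof of Theorem \ref{thm:sub}]
Here $\Lambda=\infty$. The left-hand side of \eqref{eq:sub} equals $(j_n^{1+\alpha}p_{j_n}S_\alpha)^{1/2}R_n$, and $j_n^{1+\alpha}p_{j_n}\to\alpha/\Gamma(1-\alpha)$. So case (a) of Theorem \ref{thm:main} gives the quenched statement.

If we only know that $j_n\to\infty$, then every subsequence has a further subsequence along which $j_n$ is strictly increasing. By case (b), the quenched convergence \eqref{eq:sub} holds along it, and taking expectations gives convergence in distribution along it. The limit law is the same for all subsequences, so the whole sequence converges in distribution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Here $\Lambda=c_\alpha(r)$ and case (a) applies. Write
\[
C_{j_n}(\floor{s_n(t)})=s_n(t)^\alpha p_{j_n}S_\alpha+(n^\alpha p_{j_n}S_\alpha)^{1/2}R_n(t).
\]
With $c=c_\alpha(r)S_\alpha$, the first term tends to $c$ locally uniformly and the coefficient of $R_n$ tends to $\sqrt c$. Given $\eta$, the limit is therefore $c+\sqrt c\,Z^{(c)}=Q_c$.
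\end{proof}

\appendix
\section{A concentration lemma}\label{sec:app}
The following is a Bennett-type bound for Poisson functionals; compare \cite{Wu00,HP02}. We write $\chi(g):=\int g\,\d\chi$ and $\psi(z):=e^z-1-z$.

\begin{lemma}\label{lem:conc}
Let $\eta$ be a Poisson process with a non-atomic $\sigma$-finite intensity $\mu$, and let $g\ge0$ be bounded and $\mu$-integrable. Let $F$ be a bounded measurable function of the configurations $\chi$ with $\chi(g)<\infty$, such that $|F(\chi+\chi')-F(\chi)|\le\chi'(g)$ for all such $\chi,\chi'$. Then
\[
\log\E e^{\gamma(F(\eta)-\E F(\eta))}\le\int\psi(\gamma g)\,\d\mu,\qquad\gamma>0.
\]
\end{lemma}

\begin{proof}
Let $I:=\int(e^{\gamma g}-1)\,\d\mu<\infty$. Split the space into $N$ sets, each contributing $I/N$ to this integral. The restrictions $\eta_1,\dots,\eta_N$ of $\eta$ to these sets are independent. Let $M_i:=\E(F(\eta)\mid\eta_1,\dots,\eta_i)$.

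Condition on $\eta_1,\dots,\eta_{i-1}$, and let $U$ be the difference between $M_i$ and its value when $\eta_i$ is replaced by the empty configuration. Then $M_i-M_{i-1}=U-\E U$ and $|U|\le\eta_i(g)$. We use $z\le e^{z-1}$ with $z=\E e^{\gamma U}$, then the facts that $\psi(z)\le\psi(|z|)$ and that $\psi$ increases on $[0,\infty)$, and finally the exponential formula for Poisson processes:
\[
\log\E e^{\gamma(U-\E U)}\le\E\psi(\gamma U)\le\E\psi(\gamma\eta_i(g))=e^{I/N}-1-\gamma\,\E\eta_i(g).
\]
This bound is deterministic. Applying it for $i=N,\dots,1$ yields
\[
\log\E e^{\gamma(F(\eta)-\E F(\eta))}\le N(e^{I/N}-1)-\gamma\int g\,\d\mu,
\]
and the right-hand side tends to $\int\psi(\gamma g)\,\d\mu$ as $N\to\infty$.
\end{proof}

\end{document}
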